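\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts, enumerate}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{geometry}

\def \cC{\mathcal{C}}
\def \cD{\mathcal{D}}
\def \cL{\mathcal{L}}
\def \P{\mathsf P}
\def \E{\mathsf E}
\def \R{\mathbb{R}}
\def \ud{\mathrm{d}}
\def \e{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Stopping the exponential of a Brownian bridge via convexity]{Optimal stopping for the exponential \\ of a Brownian bridge via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of De Angelis and Milazzo's solution of the problem
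\[
\sup_{0\le \tau\le 1}\E[\e^{X_\tau}],
\]
where $X$ is a Brownian bridge. We obtain the optimal stopping rule, monotonicity and continuity of its boundary, $C^1$ regularity of the value function, and the integral equation of which the boundary is the unique solution.

The proof rests on one observation: the ratio of the value to the gain is jointly convex in the state and the square root of the remaining time. It also shows that the boundary is a convex function of $\sqrt{1-t}$, strictly decreasing in $t$ and locally Lipschitz before the pinning time.
\end{abstract}

\maketitle

\section{Introduction}

The problem of stopping a Brownian bridge at the highest possible expected level was solved by Shepp \cite{shepp}. For a bridge pinned at zero at time $1$, one should stop on reaching a certain multiple of $\sqrt{1-t}$. The shape of this boundary is dictated by Brownian scaling, which also underlies the explicit solutions found by Ekstr\"om and Wanntorp \cite{EW} for other gains. With a view to bond selling, Ernst and Shepp \cite{ES} asked what happens for the gain $\e^x$, where scaling no longer reduces the number of variables.

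De Angelis and Milazzo \cite{DM} answered this question. Their result has three parts (we use the numbering of the arXiv version). First, it is optimal to stop when the bridge reaches a finite, continuous and non-increasing boundary $b$ with $b(1)=0$ \cite[Prop.~3.3, Thm.~4.1, Prop.~4.3]{DM}. Second, the value function $v$ is $C^1$ on $[0,1)\times\R$, and $\partial_{xx}v$ is continuous up to the boundary \cite[Thm.~5.2, Cor.~5.3]{DM}. Third, $v$ has an integral representation, which leads to an equation that determines $b$ uniquely \cite[Thm.~5.4]{DM}.

In \cite{DM} each property has its own argument. Existence of the boundary comes from a change of measure, and monotonicity from a pathwise comparison of bridges started at different times, combined with the equation for $v$. Finiteness takes three lemmas, and left-continuity uses the test function method of \cite{DA}. For $C^1$ regularity one needs convergence of optimal stopping times near the boundary, as in \cite{DP}. Later, Milazzo \cite{M} extended the comparison argument to a class of time-inhomogeneous diffusions. Lipschitz boundaries were obtained by De Angelis and Stabile \cite{DS} for a class of stopping problems, and by Azze, D'Auria and Garc\'ia-Portugu\'es \cite{ADG} for Gauss--Markov bridges with linear gain. We know of no simpler treatment of the exponential problem than the one in \cite{DM}.

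In this paper we prove all three parts by means of the formula
\[
\e^{-x}v(t,x)=w(\sqrt{1-t},x),\qquad w(r,x):=\sup_{0\le\theta\le1}\E\big[\e^{r\beta_\theta-x\theta}\big],
\]
where $\beta$ is a standard Brownian bridge. The exponent is linear in $(r,x)$, so $w$ is convex and the stopping set $\{w\le 1\}$ is the epigraph of a convex function $B$. One exponential martingale shows that $B$ is finite. Since $B\ge0$ and $B(0)=0$, continuity and monotonicity of $b(t)=B(\sqrt{1-t})$ are immediate. Convexity also reduces $C^1$ regularity to the absence of corners, and this takes a single Gaussian estimate at a deterministic time. None of the arguments listed in the previous paragraph is needed. We use no result of \cite{DM}, only the textbook facts stated in Section \ref{sec:PF}.

Several ingredients are borrowed. Rescaling to a fixed horizon goes back to Jaillet, Lamberton and Lapeyre \cite{JLL}. That device, the ratio $\e^{-x}v$ and convexity of $v$ in $x$ alone all appear in \cite{DM}. Convexity of stopping sets in the space variables, at a fixed time, is familiar for American options on several assets \cite{BD,V}. The principle that a superharmonic function has no convex corner is a standard route to smooth fit (see, e.g., \cite[Ch.~5]{Pham}). Our uniqueness proof, which we give in full, is Peskir's \cite{P} with minor shortcuts. What appears to be new is the joint convexity in $(\sqrt{1-t},x)$, its use for the regularity of both $b$ and $v$, and the explicit upper bound for $b$.

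Section \ref{sec:PF} sets up the problem. In Section \ref{sec:value} we prove convexity of $w$ and construct a finite boundary, whose regularity is read off in Section \ref{sec:freeb}. Section \ref{sec:C1} treats the smoothness of $v$ and the integral equation.

\section{Problem formulation}\label{sec:PF}

For $t<1$ and $x\in\R$, let $X=(X_s)_{s\in[t,1]}$ be, under $\P_{t,x}$, a Brownian bridge with $X_t=x$ and $X_1=0$. Thus
\begin{equation}\label{eq:SDE}
\ud X_s=-\frac{X_s}{1-s}\ud s+\ud W_s,\qquad s\in[t,1),
\end{equation}
for a Brownian motion $W$. We allow negative $t$, so that $t=0$ needs no separate treatment. Stopping times always refer to the augmented natural filtration of the bridge in question.

Let $\beta$ denote the bridge with $t=x=0$. Since $\beta$ has the law of $(W_s-sW_1)_{s\in[0,1]}$, all exponential moments of $S:=\sup_{s\in[0,1]}|\beta_s|$ are finite. Under $\P_{t,x}$ we have
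\begin{equation}\label{eq:scaling}
\mathsf{Law}\big(X_{t+(1-t)s},\ s\in[0,1]\big)=\mathsf{Law}\big((1-s)x+\sqrt{1-t}\,\beta_s,\ s\in[0,1]\big),
\end{equation}
because both processes are continuous and Gaussian, with mean $(1-s)x$ and covariance $(1-t)s(1-s')$ for $s\le s'$. In particular, $\sup_s|X_s|$ has all exponential moments too.

Write $\cL:=\tfrac12\partial_{xx}-\tfrac{x}{1-t}\partial_x$ and
\[
H(t,x):=-\cL\e^x=\e^x\Big(\frac{x}{1-t}-\frac12\Big),
\]
so that $H(t,x)>0$ exactly when $x>(1-t)/2$. As $s\uparrow1$ we have $\E_{t,x}[X_s^2]=O(1-s)$, and hence $\E_{t,x}|H(s,X_s)|=O((1-s)^{-1/2})$ by the Cauchy--Schwarz inequality. Therefore
\begin{equation}\label{eq:int}
\E_{t,x}\Big[\int_t^1|H(s,X_s)|\,\ud s\Big]<\infty.
\end{equation}
Moreover, $\int_t^{\cdot}\e^{X_s}\ud W_s$ is a square-integrable martingale. So It\^o's formula gives, for every stopping time $\tau\in[t,1]$,
\begin{equation}\label{eq:dynkin}
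\e^x=\E_{t,x}\Big[\e^{X_\tau}+\int_t^\tau H(s,X_s)\,\ud s\Big].
\end{equation}

\subsection{The stopping problem}
The value function is
\begin{equation}\label{eq:v}
v(t,x):=\sup_{t\le\tau\le1}\E_{t,x}\big[\e^{X_\tau}\big],\qquad t<1,\ x\in\R,
\end{equation}
where $\tau$ ranges over stopping times, and $v(1,x):=\e^x$. The continuation and stopping regions are
\[
\cC:=\{(t,x):v(t,x)>\e^x\},\qquad \cD:=\{(t,x):v(t,x)=\e^x\}.
\]
The process on the right of \eqref{eq:scaling} generates the same filtration as $\beta$. Substituting $\tau=t+(1-t)\theta$ in \eqref{eq:v}, we get
\begin{equation}\label{eq:vw}
v(t,x)=\e^x\,w(\sqrt{1-t},x),\qquad t<1,\ x\in\R,
\end{equation}
where, with $\theta$ ranging over stopping times of $\beta$,
\begin{equation}\label{eq:w}
w(r,x):=\sup_{0\le\theta\le1}\E\big[\e^{r\beta_\theta-x\theta}\big],\qquad (r,x)\in\R^2.
\end{equation}

\subsection{Standard facts}
We use three general results. The first two are also the starting point of \cite{DM}. They apply because $\e^X$ is continuous with integrable supremum, and because $v$ is lower semicontinuous everywhere and continuous for $t<1$. These properties of $v$ follow from Proposition \ref{prop:w}, whose proof uses only (C).

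\begin{enumerate}[(A)]
\item The process $v(s,X_s)$ is a supermartingale. The time $\tau^*:=\inf\{s\in[t,1]:(s,X_s)\in\cD\}$ is the smallest optimal stopping time, and $v(s\wedge\tau^*,X_{s\wedge\tau^*})$ is a martingale. See \cite[Ch.~I, Sec.~2]{PS} or \cite[Appendix D]{KS}.

\item We have $v\in C^{1,2}(\cC)$ and $\partial_tv+\cL v=0$ in the open set $\cC$. Indeed, on a small rectangle in $\cC$ this equation has a classical solution with the continuous data $v$ on the parabolic boundary, and It\^o's formula and (A) identify that solution with $v$. See the proof of \cite[Ch.~2, Thm.~7.7]{KS}.

\item A finite convex function on $\R^d$ is locally Lipschitz and has a subgradient at each point. It is differentiable wherever the subgradient is unique. If it is differentiable on an open convex set, then it is $C^1$ there. See \cite[Thms.~10.4, 23.4, 25.1 and Cor.~25.5.1]{R}.
\end{enumerate}

\begin{remark}
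The fixed-horizon formulation in \cite[Sec.~2]{DM} has $\sqrt{1-s}\,W_s$ where we have $\beta_s$. These processes have the same one-dimensional distributions but different covariances, so \eqref{eq:w} is not a restatement of that formulation. We use only \eqref{eq:scaling}.
\end{remark}

\section{Convexity of the value function and existence of a boundary}\label{sec:value}

We begin with the observation on which the paper is built.

\begin{proposition}\label{prop:w}
The function $w$ is finite, convex and continuous on $\R^2$, and non-increasing in $x$. It satisfies
\begin{equation}\label{eq:wb}
1\vee\e^{-x}=w(0,x)\le w(r,x)\le \e^{|x|}\,\E\big[\e^{|r|S}\big].
\end{equation}
On $\{t<1\}$ the function $v$ is continuous and non-increasing in $t$, and
\begin{equation}\label{eq:lim}
\lim_{t\uparrow1,\ y\to x}v(t,y)=\e^x\vee1,\qquad x\in\R.
\end{equation}
\end{proposition}

\begin{proof}
The choices $\theta=0$ and $\theta=1$ give $w(r,x)\ge1\vee\e^{-x}$. The rest of \eqref{eq:wb} follows from $\e^{r\beta_\theta-x\theta}\le(1\vee\e^{-x})\e^{|r|S}$. For each $\theta$, the map $(r,x)\mapsto\e^{r\beta_\theta-x\theta}$ is convex, and non-increasing in $x$. Both properties survive expectations and suprema, and continuity follows by (C).

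By \eqref{eq:wb}, the convex function $w(\cdot,x)$ has a minimum at $0$, so it is non-decreasing on $[0,\infty)$. The claims about $v$ now follow from \eqref{eq:vw}.
\end{proof}

In particular, \eqref{eq:lim} shows that $v$ is discontinuous at $\{1\}\times(-\infty,0)$, as observed in \cite{DM}.

\subsection{Existence of an optimal boundary}
The next lemma traps the boundary between two parabolas.

\begin{lemma}\label{lem:bounds}
Let $r\in\R$. Then $w(r,x)>1$ for $x<r^2/2$, and $w(r,x)=1$ for $x=r^2+\log2$.
\end{lemma}

\begin{proof}
A deterministic time $s$ yields the reward $\exp\big(s[\tfrac12r^2(1-s)-x]\big)$ in \eqref{eq:w}. If $x<r^2/2$, this exceeds $1$ for small $s>0$.

Now let $x=r^2+\log2$ and $Y_s:=r\beta_s-xs$. By \eqref{eq:SDE}, $\beta_s/(1-s)=\int_0^s(1-u)^{-1}\ud W_u$, which has quadratic variation $s/(1-s)$. Hence
\[
M_s:=\exp\Big(\frac{2r\beta_s-2r^2s}{1-s}\Big)=\exp\Big(2Y_s+\frac{2s}{1-s}\big(Y_s+\log2\big)\Big),\qquad s\in[0,1),
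\]
is a positive martingale with $M_0=1$. Setting $M_1:=0$ makes it a supermartingale on $[0,1]$. We claim that
\[
\e^{Y_s}\le\tfrac12(1+M_s),\qquad s\in[0,1].
\]
This is clear if $Y_s\le-\log2$, which covers the case $s=1$. Otherwise $\e^{Y_s}\le\sqrt{M_s}\le\frac12(1+M_s)$. Optional sampling now gives $\E[\e^{Y_\theta}]\le1$ for every $\theta$, so $w(r,x)=1$.
\end{proof}

\begin{proposition}\label{prop:B}
There is a function $B:\R\to\R$, with $B(0)=0$ and $r^2/2\le B(r)\le r^2+\log2$, such that
\begin{equation}\label{eq:epi}
\{(r,x):w(r,x)\le1\}=\{(r,x):x\ge B(r)\}.
\end{equation}
With $b(t):=B(\sqrt{1-t})$ for $t\le1$, we have $\cC=\{(t,x):t<1,\ x<b(t)\}$, and the smallest optimal stopping time is
\[
\tau^*=\inf\{s\in[t,1]:X_s\ge b(s)\}.
\]
\end{proposition}

\begin{proof}
Since $w(r,\cdot)$ is continuous and non-increasing, Lemma \ref{lem:bounds} shows that $\{x:w(r,x)\le1\}$ is a half-line $[B(r),\infty)$, with $B(r)$ in the stated range. From $w(0,x)=1\vee\e^{-x}$ we get $B(0)=0$. The remaining claims follow from \eqref{eq:vw}, (A) and $X_1=0=b(1)$.
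\end{proof}

\section{Regularity of the optimal boundary}\label{sec:freeb}

All the required properties of $b$ can be read off from \eqref{eq:epi}.

\begin{theorem}\label{thm:b}
The function $B$ is convex. The optimal boundary $b$ is continuous and strictly decreasing on $[0,1]$, it is locally Lipschitz on $[0,1)$, and
\begin{equation}\label{eq:bb}
\tfrac12(1-t)\le b(t)\le(1+\log2)\sqrt{1-t},\qquad t\in[0,1].
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:epi}, the epigraph of $B$ is a sublevel set of the convex function $w$. So $B$ is convex and, being finite on $\R$, locally Lipschitz. This gives both continuity statements. For $0\le r<r'$ we have $B(0)=0<B(r')$, and so by convexity
\[
B(r)\le\frac{r}{r'}B(r')<B(r').
\]
Thus $b$ is strictly decreasing. Taking $r'=1$ and using the bounds in Proposition \ref{prop:B} gives \eqref{eq:bb}.
\end{proof}

\section{Regularity of the value function and integral equations}\label{sec:C1}

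Since $w$ is convex, we only have to rule out corners on the stopping set. At a corner in the $x$-direction, waiting for a time $\eps$ would gain an amount of order $\sqrt\eps$ at a cost of order $\eps$. A corner in the $r$-direction alone is impossible because $B$ is finite.

\begin{theorem}\label{thm:C1}
The value function is continuously differentiable on $(-\infty,1)\times\R$. At points of $\cD$ with $t<1$ we have $\partial_tv=0$ and $\partial_xv=\e^x$.
\end{theorem}

\begin{proof}
By (B) and \eqref{eq:vw}, $w$ is differentiable at all points with $r>0$ and $w>1$. By (C) and \eqref{eq:vw}, it therefore suffices to prove the following: if $r_0>0$ and $w(r_0,x_0)=1$, then every subgradient $(p,q)$ of $w$ at $(r_0,x_0)$ is zero. Since $w\ge1$, such a subgradient satisfies
\begin{equation}\label{eq:sub}
w(r,x)\ge1+\big[p(r-r_0)+q(x-x_0)\big]^+,\qquad(r,x)\in\R^2.
\end{equation}

Let $t_0:=1-r_0^2$ and, for small $\eps>0$, let $r_\eps:=\sqrt{r_0^2-\eps}=r_0+O(\eps)$. Under $\P_{t_0,x_0}$, the increment $X_{t_0+\eps}-x_0$ has the law of
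\[
\Delta_\eps:=-\eps x_0/r_0^2+\sqrt\eps\,(r_\eps/r_0)N,
\]
where $N$ is standard normal. By (A) we have $\e^{x_0}\ge\E_{t_0,x_0}[v(t_0+\eps,X_{t_0+\eps})]$. Together with \eqref{eq:vw} and \eqref{eq:sub}, this yields
\[
1-\E\big[\e^{\Delta_\eps}\big]\ge\E\Big[\e^{\Delta_\eps}\big[p(r_\eps-r_0)+q\Delta_\eps\big]^+\Big].
\]
The left-hand side is $O(\eps)$. Dividing by $\sqrt\eps$ and letting $\eps\downarrow0$, we get $0\ge\E\big[[qN]^+\big]$ by Fatou's lemma. Hence $q=0$. Taking $x=B(r)$ in \eqref{eq:sub} now gives $p(r-r_0)\le0$ for every $r\in\R$, so $p=0$.
\end{proof}

\begin{corollary}\label{cor:C2}
The derivative $\partial_{xx}v$ exists and is continuous off $\partial\cC$. If $t_0<1$ and $x_0=b(t_0)$, then
\[
\lim_{\cC\ni(t,x)\to(t_0,x_0)}\partial_{xx}v(t,x)=\frac{2x_0}{1-t_0}\e^{x_0}\ge\e^{x_0}.
\]
\end{corollary}

\begin{proof}
For $x>b(t)$ we have $\partial_{xx}v=\e^x$, while in $\cC$ fact (B) gives
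\begin{equation}\label{eq:vxx}
\partial_{xx}v=\frac{2x}{1-t}\partial_xv-2\partial_tv.
\end{equation}
It remains to use Theorem \ref{thm:C1} and $b(t_0)\ge(1-t_0)/2$.
\end{proof}

\subsection{Integral equation for the optimal boundary}
The representation of $v$ involves only the one-dimensional distributions of $X$. It can thus be derived by integration by parts, with no extension of It\^o's formula.

\begin{theorem}\label{thm:IE}
For $(t,x)\in[0,1)\times\R$ we have
\begin{equation}\label{eq:repr}
v(t,x)=1+\E_{t,x}\Big[\int_t^1\e^{X_s}\Big(\frac{X_s}{1-s}-\frac12\Big)\ind_{\{X_s>b(s)\}}\ud s\Big].
\end{equation}
Among continuous functions $c:[0,1]\to\R$ with $c(1)=0$ and $c(t)\ge(1-t)/2$, the boundary $b$ is the unique solution of
\begin{equation}\label{eq:IE}
\e^{c(t)}=1+\E_{t,c(t)}\Big[\int_t^1\e^{X_s}\Big(\frac{X_s}{1-s}-\frac12\Big)\ind_{\{X_s>c(s)\}}\ud s\Big],\qquad t\in[0,1].
\end{equation}
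\end{theorem}

\begin{proof}
The first step gives the representation. The other three prove uniqueness, following \cite{P}.
\vspace{4pt}

\emph{Step 1}. (Representation). Fix $(t,x)$. For $s\in(t,1)$, let $f(s,\cdot)$ be the Gaussian density of $X_s$ under $\P_{t,x}$. It solves the forward equation $\partial_sf=\tfrac12\partial_{yy}f+\partial_y(yf)/(1-s)$. Put
\[
m(s):=\E_{t,x}[v(s,X_s)]=\int_\R v(s,y)f(s,y)\,\ud y.
\]
Since $w$ is convex and non-negative, its partial derivatives at $(r,y)$, $r>0$, are bounded in modulus by the largest of the four numbers $w(r\pm1,y)$, $w(r,y\pm1)$. By \eqref{eq:vw}, \eqref{eq:wb} and \eqref{eq:vxx}, the functions $v$, $\partial_tv$, $\partial_xv$ and $\partial_{xx}v$ are therefore $O(\e^{3|y|})$ at $(s,y)$, locally uniformly in $s<1$.

So we may differentiate $m$ under the integral and integrate by parts on each side of $y=b(s)$. The boundary terms at $b(s)$ cancel because $v$ and $\partial_xv$ are continuous. Using (B) below the boundary and $v(s,y)=\e^y$ above it, we find
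\[
m'(s)=\int_\R(\partial_tv+\cL v)(s,y)f(s,y)\,\ud y=-\E_{t,x}\big[H(s,X_s)\ind_{\{X_s>b(s)\}}\big].
\]
By \eqref{eq:wb}, $v(s,X_s)$ is dominated by a constant multiple of $\exp(2\sup_u|X_u|)$. Hence $m(t+)=v(t,x)$, and $m(1-)=1$ by \eqref{eq:lim}. Integrating $m'$ over $(t,1)$ and using \eqref{eq:int} gives \eqref{eq:repr}. Taking $x=b(t)$ shows that $b$ solves \eqref{eq:IE}, the case $t=1$ being trivial. It belongs to the stated class by Theorem \ref{thm:b}.
\vspace{4pt}

\emph{Step 2}. (Every solution gives a minorant of $v$). Let $c$ be a solution in the stated class. Define $u(t,x)$ by the right-hand side of \eqref{eq:repr} with $c$ in place of $b$, and put $u(1,0):=1=v(1,0)$. Then $u(t,c(t))=\e^{c(t)}$ for all $t\in[0,1]$. By \eqref{eq:int} and the strong Markov property,
\begin{equation}\label{eq:u}
u(t,x)=\E_{t,x}\Big[u(\tau,X_\tau)+\int_t^\tau H(s,X_s)\ind_{\{X_s>c(s)\}}\ud s\Big]
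\end{equation}
for every stopping time $\tau\in[t,1]$.

Take $\tau:=\inf\{s\ge t:X_s=c(s)\}$. Then $\tau\le1$, because $X_1=0=c(1)$, and $u(\tau,X_\tau)=\e^{X_\tau}$. If $x\le c(t)$, the integral in \eqref{eq:u} vanishes and $u(t,x)=\E_{t,x}[\e^{X_\tau}]$. If $x>c(t)$, the indicator equals $1$ on $[t,\tau)$, and $u(t,x)=\e^x$ by \eqref{eq:dynkin}. In both cases $u(t,x)\le v(t,x)$.
\vspace{4pt}

\emph{Step 3}. ($c\le b$). Suppose that $x:=c(t)>b(t)$ for some $t\in[0,1)$, and let $\sigma:=\inf\{s\ge t:X_s=b(s)\}\le1$. Subtracting \eqref{eq:u} from \eqref{eq:dynkin}, both taken at $\sigma$, gives
\[
0=\E_{t,x}\big[\e^{X_\sigma}-u(\sigma,X_\sigma)\big]+\E_{t,x}\Big[\int_t^\sigma H(s,X_s)\ind_{\{X_s\le c(s)\}}\ud s\Big].
\]
The first term is non-negative by Step 2, since $\e^{X_\sigma}=v(\sigma,X_\sigma)$. In the second, $H(s,X_s)>0$ for $s<\sigma$, because $X_s>b(s)\ge(1-s)/2$.

Choose $t'\in(t,1)$ and a constant $\ell$ with $b<\ell<c$ on $[t,t']$. The event $\{X_{t'}<\ell\}$ has positive probability. On this event $X$ first reaches $\ell$ strictly before $t'\wedge\sigma$, and by continuity it stays below $c$ for some time afterwards. So the second term is strictly positive, which is a contradiction.
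\vspace{4pt}

\emph{Step 4}. ($c=b$). By the previous steps,
\[
0\le v(0,0)-u(0,0)=-\int_0^1\E_{0,0}\big[H(s,X_s)\ind_{\{c(s)<X_s\le b(s)\}}\big]\ud s.
\]
For $s\in(0,1)$ we have $H(s,y)>0$ whenever $y>c(s)$, and $X_s$ has a strictly positive density. Hence $c=b$ almost everywhere, and by continuity everywhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADG} A.~Azze, B.~D'Auria and E.~Garc\'ia-Portugu\'es. Optimal stopping of Gauss--Markov bridges. arXiv:2211.05835.

\bibitem{BD} M.~Broadie and J.~Detemple. The valuation of American options on multiple assets. \emph{Math. Finance}, 7(3):241--286, 1997.

\bibitem{DA} T.~De Angelis. A note on the continuity of free-boundaries in finite-horizon optimal stopping problems for one-dimensional diffusions. \emph{SIAM J. Control Optim.}, 53(1):167--184, 2015.

\bibitem{DM} T.~De Angelis and A.~Milazzo. Optimal stopping for the exponential of a Brownian bridge. \emph{J. Appl. Probab.}, 57(1):361--384, 2020. arXiv:1904.00075.

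\bibitem{DP} T.~De Angelis and G.~Peskir. Global $C^1$ regularity of the value function in optimal stopping problems. \emph{Ann. Appl. Probab.}, 30(3):1007--1031, 2020.

\bibitem{DS} T.~De Angelis and G.~Stabile. On Lipschitz continuous optimal stopping boundaries. \emph{SIAM J. Control Optim.}, 57(1):402--436, 2019.

\bibitem{EW} E.~Ekstr\"om and H.~Wanntorp. Optimal stopping of a Brownian bridge. \emph{J. Appl. Probab.}, 46(1):170--180, 2009.

\bibitem{ES} P.~A. Ernst and L.~A. Shepp. Revisiting a theorem of L.~A.~Shepp on optimal stopping. \emph{Commun. Stoch. Anal.}, 9(3):419--423, 2015.

\bibitem{JLL} P.~Jaillet, D.~Lamberton and B.~Lapeyre. Variational inequalities and the pricing of American options. \emph{Acta Appl. Math.}, 21(3):263--289, 1990.

\bibitem{KS} I.~Karatzas and S.~E. Shreve. \emph{Methods of Mathematical Finance}. Springer, 1998.

\bibitem{M} A.~Milazzo. On the monotonicity of the stopping boundary for time-inhomogeneous optimal stopping problems. arXiv:2301.05458.

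\bibitem{P} G.~Peskir. On the American option problem. \emph{Math. Finance}, 15(1):169--181, 2005.

\bibitem{PS} G.~Peskir and A.~Shiryaev. \emph{Optimal Stopping and Free-Boundary Problems}. Birkh\"auser, 2006.

\bibitem{Pham} H.~Pham. \emph{Continuous-time Stochastic Control and Optimization with Financial Applications}. Springer, 2009.

\bibitem{R} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{shepp} L.~A. Shepp. Explicit solutions to some problems of optimal stopping. \emph{Ann. Math. Statist.}, 40(3):993--1010, 1969.

\bibitem{V} S.~Villeneuve. Exercise regions of American options on several assets. \emph{Finance Stoch.}, 3(3):295--322, 1999.

\end{thebibliography}

\end{document}
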